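\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Rotation numbers and complete symbolic dynamics of unstable
periodic orbits for the diamagnetic Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the diamagnetic Kepler problem, rotation numbers of invariant manifolds have been related to symbolic sequences by numerical work on short periodic orbits at zero scaled energy. In this paper the relation is proved for every unstable periodic orbit at every scaled energy $\epsilon\ge0$. Each order-reversing step of the Poincar\'e map contributes one clockwise half turn, and the other steps contribute none. The Maslov index therefore equals the number of order-reversing letters, and it obeys sharp bounds in terms of axis crossings. For $\epsilon\ge1$ the letters are given by an explicit partition and all periodic orbits are hyperbolic. Moreover, the non-escaping orbits correspond one to one to the four-disk sequences that have no tail alternating between two adjacent disks. This proves a conjecture of Hansen in the range $\epsilon\ge1$ and gives the exact number of periodic orbits with each rotation number.
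\end{abstract}

\section{Introduction}

Symbolic dynamics labels the unstable periodic orbits (UPOs) of a chaotic system by words~[1]. One would like to read from a word whether its orbit exists, and how often the invariant manifolds turn around that orbit. The second question matters in semiclassical theory, because the Maslov index of a UPO is twice the number of these turns~[2,3]. For dispersing billiards the turns are counted by the reflections. A smooth potential has no sharply defined reflections, and the count is usually found numerically.

The diamagnetic Kepler problem (DKP) is a standard example~[4]. Eckhardt and Wintgen proposed to describe its orbits at scaled energy $\epsilon\ge0$ by the code of the four-disk billiard, and related this code to conjugate points and Maslov indices~[3,5]. On numerical evidence, Hansen conjectured that for $\epsilon>0.328782\ldots$ there are no stable orbits and the code is complete, apart from a cycle at infinity~[6]. Semiclassical calculations of resonances rely on this picture~[7]. We know of no proof of it at any energy.

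Wu and Zheng coded the orbits by their crossings of the coordinate axes, using letters $L$ that preserve the ordering of neighbouring orbits and letters $R$ that reverse it~[8]. Wu then followed the unstable manifolds of four UPOs at $\epsilon=0$ and found that the rotation number is $-\frac12$ times the number of letters $R$~[9]. The rule was applied to 38 orbits and built into a topological template, and its relation to the Maslov index was left open. It rests on the observation that one step of the Poincar\'e map gives at most a half turn. Without such a bound, the ordering determines the number of half turns only modulo two.

In this paper we prove a bound of this kind for all orbits and all $\epsilon\ge0$, and deduce the rule (Theorem~1). We then prove Hansen's conjecture for $\epsilon\ge1$ (Theorem~2). We borrow invariant cones and divergent fronts from billiard theory~[10,11], the escape criterion and nested intervals from the Sitnikov problem~[12], and the nonpositive curvature of the Kepler metric from Coulomb scattering~[13]. The new ingredients are a concavity property of the diamagnetic term in that metric (Lemma~1) and a gap that separates bouncing from non-bouncing motion (Lemma~3). No numerical computation is used.

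\section{The model and its Poincar\'e section}

In semiparabolic coordinates $q=(\mu,\nu)$, the DKP with zero angular momentum is
\begin{equation}
h=\tfrac12|p|^2-\epsilon|q|^2+W(q)=2,\qquad
W=\tfrac18\mu^2\nu^2(\mu^2+\nu^2).
\label{h}
\end{equation}
We assume $\epsilon\ge0$ throughout. The orbits contained in a coordinate axis escape to infinity, and we exclude them. In each quadrant put $z=(\mu^2-\nu^2)/2$, $\rho=|\mu\nu|$ and $r=(z^2+\rho^2)^{1/2}=|q|^2/2$. With a dot for the derivative in the physical time $t$,
\begin{equation}
\ddot z=-\frac z{r^3},\qquad
\ddot\rho=-\Big(\frac1{r^3}+\frac14\Big)\rho,\qquad
\frac{\dot z^2+\dot\rho^2}2=\Phi:=\epsilon+\frac1r-\frac{\rho^2}8 .
\label{kep}
\end{equation}

As in~[8,9], the Poincar\'e section consists of the \emph{crossings} of the two axes. The arc between two successive crossings is a \emph{passage}. An orbit through the origin makes two crossings there, separated by a \emph{degenerate} passage of zero duration. The axes are invariant, so all crossings are transversal and depend continuously on the orbit. By Sturm's comparison theorem, a passage lasts less than $2\pi$ in physical time. For the same reason, $z$ has no zero on a passage whose ends lie on the same open half-axis.

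At a crossing, orient the axis so that it points to the left of the orbit. Let $s$ be the position along the axis, and let $v$ be the cosine of the angle between the axis and the velocity. These are the coordinates of~[8,9], up to a rescaling of $s$ and a common sign.

\section{Invariant manifolds and their rotation numbers}

We absorb the Kepler part of the problem into a metric. Put
\[
f=2+\epsilon|q|^2,\qquad g=f\,|dq|^2,\qquad U=W/f .
\]
Then (\ref{h}) reads $|p|^2/(2f)+U=1$. After a change of time, the orbits are those of a particle of energy $1$ in the potential $U$ on the surface $(\mathbb R^2,g)$. The curvature of $g$ is $K=-4\epsilon/f^3\le0$, and the axes are geodesics.

In Sections 3 and 4, lengths and derivatives of vectors refer to $g$, and a prime is the covariant derivative in the new time. We write $X^\perp$ for $X$ rotated counter-clockwise by $\pi/2$, and $X\times Y=\langle X^\perp,Y\rangle$. Let $u=q'$ and $N=\operatorname{grad}U$. Then $u'=-N$ and $|u|^2=2(1-U)$, and $N$ vanishes exactly on the axes. A variation $(\xi,\eta)$ of the orbit at fixed energy satisfies
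\begin{equation}
\xi'=\eta,\qquad \eta'=-K\,(u\times\xi)\,u^\perp-\nabla_\xi N,\qquad
\langle u,\eta\rangle+\langle N,\xi\rangle=0 .
\label{var}
\end{equation}
Define
\[
a=u\times\xi+N\times\eta,\qquad b=u\times\eta-N\times\xi .
\]
Both vanish on the flow direction $(u,-N)$. Modulo this direction,
\begin{equation}
(\xi,\eta)=\frac{a\,(u^\perp,N^\perp)+b\,(-N^\perp,u^\perp)}{|u|^2+|N|^2}.
\label{frame}
\end{equation}
The denominator never vanishes. Thus $(a,b)$ are transverse coordinates along every orbit, also at turning points, where $u=0$.

At a crossing we may take $\xi$ along the axis. Then
\begin{equation}
a=u\times\xi,\qquad b=2\,\delta\vartheta,
\label{axis}
\end{equation}
where $\vartheta$ is the direction angle of the velocity. Hence $a$ and $b$ are positive multiples of $\delta s$ and $\delta v$. The symplectic form at a crossing is $\frac12\,da\wedge db$, so each passage acts on $(a,b)$ by a matrix of determinant one.

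Write $(a,b)$ as a positive multiple of $(\sin\phi,\cos\phi)$, with $\phi$ continuous in time. An increase of $\phi$ is a clockwise rotation. By a UPO we mean a hyperbolic periodic orbit of (\ref{h}). If $\Delta\phi$ is the increase of $\phi$ for its unstable direction over one period, its \emph{rotation number} is
\[
w=-\Delta\phi/2\pi .
\]
The continuous frame (\ref{frame}) takes the place of the rotated sections of~[9].

Observe that $a+ib=(u-iN)\times(\xi+i\eta)$. This is the complex determinant of the Lagrangian plane spanned by the flow and the variation. The winding of its square is Arnold's definition of the Maslov index~[14]. For the tangent planes of the unstable manifold, with caustics counted positively, the index is therefore
\begin{equation}
\sigma=\Delta\phi/\pi=-2w .
\label{maslov}
\end{equation}
By~[2], this is the index in the trace formula for the planar system (\ref{h}). Relation (\ref{maslov}) is thus known in general, and our task is to evaluate $\Delta\phi$.

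\section{Evolution of directions between crossings}

The angle $\phi$ obeys a first-order equation that is $\pi$-periodic in $\phi$. An arc between two crossings therefore defines an increasing map $F$ from initial to final angles, with $F(\phi+\pi)=F(\phi)+\pi$. For a degenerate passage $F$ is the identity. To bound $F$, we first show that the level curves of $U$ are dispersing in the metric $g$.

\begin{lemma}
In each open quadrant, $\operatorname{Hess}U(N^\perp,N^\perp)<0$.
\end{lemma}

\begin{proof}
With $\Phi_0=\epsilon+1/r$ we have $g=\Phi_0(dz^2+d\rho^2)$ and $U=\rho^2/(8\Phi_0)$. The geodesics of $g$ are the field-free Kepler orbits of energy $\epsilon$. Along such an orbit, in physical time,
\[
\ddot\rho=-\frac{\rho}{r^3},\qquad \dot\Phi_0=-\frac{\dot r}{r^2},\qquad
\ddot\Phi_0=\frac{3\dot r^2-2\Phi_0}{r^3}+\frac1{r^4}.
\]
Since $r\Phi_0\ge1$, it follows that
\[
\frac{d^2}{dt^2}\log U=-\frac{2\dot\rho^2}{\rho^2}-\frac1{r^4\Phi_0}
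-\frac{\dot r^2}{r^3\Phi_0}\Big(3-\frac1{r\Phi_0}\Big)<0 .
\]
Apply this to the geodesic tangent to $N^\perp$. The first derivative of $U$ vanishes at the point of tangency. The sign of the second derivative there is unaffected by the logarithm or by the choice of parameter.
\end{proof}

\begin{lemma}
The maps $F$ have the following properties.
\begin{enumerate}
\item[(i)] Every passage has $F(\pi/2)<3\pi/2$.
\item[(ii)] Every arc between two crossings has $F(0)\ge0$. If $F(0)\le\pi$, the arc has no turning point, and the second variation of its Jacobi length with fixed ends is nonnegative.
\item[(iii)] An arc of positive duration with both ends on the same axis has $F(0)>\pi$. Any two successive passages together have $F(0)>\pi$.
\item[(iv)] If $\epsilon=0$, every passage has $F(\pi/2)\ge\pi/2$. If a passage has no turning point and the Jacobi metric $(1-U)g$ has nonpositive curvature along it, then $F(\pi/2)\le\pi/2$.
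\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inside a nondegenerate passage, define $\phi_h\in(\pi/2,3\pi/2)$ by requiring $(\sin\phi_h,\cos\phi_h)$ to be a positive multiple of $(U',-|N|^2)$. At a small time $\tau$ from an end of the passage, $U'=\langle u,N\rangle$ is of exact order $\tau$ and $|N|^2=O(\tau^2)$. If that end is the origin, the orders are $\tau^5$ and $\tau^{10}$. Hence $\phi_h$ tends to $\pi/2$ at the beginning and to $3\pi/2$ at the end.

By (\ref{frame}), $N\times\eta$ is a positive multiple of $\sin(\phi_h-\phi)$. At an instant when $\phi=\phi_h$ we may take $(\xi,\eta)=(N^\perp,0)$. Then (\ref{var}) and Lemma~1 give
\[
(N\times\eta)'=-K\langle u,N\rangle^2-\operatorname{Hess}U(N^\perp,N^\perp)>0 .
\]
So solutions cross $\phi_h$ only downwards. Let $\phi_1$ and $\phi_2$ be the solutions that meet $\phi_h$ at two interior times $\tau_1<\tau_2$. Then $\phi_1<\phi_2$ on the closed passage, $\phi_1$ begins at or above $\pi/2$, and $\phi_2$ ends at or below $3\pi/2$. This proves (i).

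(ii) Where $u\ne0$, define $\phi_v\in(-\pi/2,\pi/2)$ by $\tan\phi_v=U'/|u|^2$. It vanishes at crossings. By (\ref{frame}), $u\times\xi$ is a positive multiple of $\sin(\phi-\phi_v)$. When $\phi=\phi_v$ we may take $(\xi,\eta)=(0,u^\perp)$, and then $(u\times\xi)'=|u|^2>0$. So $\phi-\phi_v$ crosses multiples of $\pi$ only upwards. At a turning point $\phi_v$ jumps from $\pi/2$ to $-\pi/2$, and $\phi-\phi_v$ gains $\pi$. Hence $F(0)\ge0$.

Consider the solution that starts at $0$. It lies strictly above a solution that starts on $\phi_v$ slightly later. So $\phi-\phi_v$ has a positive limit just before a turning point, and a turning point forces $F(0)>\pi$. If $F(0)\le\pi$, there is thus no turning point, and $u\times\xi\ne0$ in the interior of the arc. The arc is then a geodesic of the Jacobi metric with no interior point conjugate to its beginning. Its second variation is nonnegative by Jacobi's criterion.

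(iii) Suppose that $\nu=0$ at both ends and that $F(0)\le\pi$. The action of (\ref{h}) at energy $2$ is the integral of the kinetic energy plus $f-W$. It is at least the Jacobi length $\int\sqrt{2(f-W)}\,|dq|$, with equality on the orbit. By (ii), its second variation is nonnegative.

Now replace $\nu$ by $\alpha\nu$. The action becomes $c_0+c_2\alpha^2-c_4\alpha^4$, with $c_4=\frac18\int\mu^2\nu^4>0$. It is stationary at $\alpha=1$, so $c_2=2c_4$. Its second derivative there is $-8c_4<0$, a contradiction. The second assertion follows from the first and (ii), since two of any three successive crossings lie on the same axis at different times.

(iv) When $\phi=\pi/2$ we may take $(\xi,\eta)=(u^\perp,N^\perp)$. Then $a>0$, and (\ref{var}) gives $b'=-\kappa$, where
\[
\kappa=K|u|^4+|u|^2\Delta_gU+2|N|^2 .
\]
So $\phi'$ has the sign of $\kappa$ there. For $\epsilon=0$ we have $K=0$ and $\Delta W\ge0$, hence $\kappa\ge0$. In general, the curvature of $(1-U)g$ is
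\[
\frac{K-\frac12\Delta_g\log(1-U)}{1-U}=\frac{\kappa}{(1-U)|u|^4}.
\]
Both assertions follow by comparing $\phi$ with the constant $\pi/2$.
\end{proof}

\section{Rotation numbers from symbolic sequences}

To speak of preserved and reversed ordering, we give a sign to each nonzero tangent vector of the section. Number the crossings of an orbit by $j$, and let $F_j$ belong to the passage from crossing $j$ to crossing $j+1$. Put
\[
\lambda_j=\min\{\pi/2,\;F_{j-1}(\pi/2)\}\in(0,\pi/2].
\]
For a vector with angle $\phi_j$ at crossing $j$, define the integer $k_j$ by
\begin{equation}
\lambda_j+(k_j-1)\pi<\phi_j\le\lambda_j+k_j\pi .
\label{cell}
\end{equation}
The \emph{sign} of the vector is $(-1)^{k_j}$. It depends on $\phi_j$ only modulo $2\pi$.

For $\epsilon=0$, Lemma~2(iv) gives $\lambda_j=\pi/2$, so the sign is simply that of $\delta v$ (or of $\delta s$ if $\delta v=0$). For any $\epsilon\ge0$, a variation with $\delta s\,\delta v>0$ at every crossing has the common sign of $\delta s$ and $\delta v$. This is the ordering from lower left to upper right used in~[9].

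Given a variation, a passage receives the letter $R$ if it reverses the sign, and $L$ if it preserves the sign. For a UPO we use the unstable direction.

\begin{theorem}
Let $\epsilon\ge0$. Suppose that a UPO has $n_R$ letters $R$ in one period, and that it crosses the two axes $n_\mu$ and $n_\nu$ times. Then
\begin{equation}
w=-\tfrac12 n_R,\qquad \sigma=n_R,\qquad
\max(n_\mu,n_\nu)\le\sigma\le n_\mu+n_\nu .
\label{main}
\end{equation}
For any transverse variation along any arc between two crossings, the increase of $\phi/\pi$ differs from the number of letters $R$ by less than $3/2$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}
\lambda_{j+1}\le F_j(\lambda_j)<\lambda_{j+1}+\pi .
\label{half}
\end{equation}
The right inequality follows from $F_j(\lambda_j)\le F_j(\pi/2)$ and Lemma~2(i). The left one is immediate if $\lambda_j=\pi/2$. Otherwise, by Lemma~2(iii),
\[
F_j(\lambda_j)=F_jF_{j-1}(\pi/2)>F_jF_{j-1}(0)>\pi .
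\]

Apply $F_j$ to (\ref{cell}) and use (\ref{half}). This shows that $k_{j+1}-k_j$ is $0$ or $1$. It is $1$ exactly when the letter is $R$. Since $\phi_j-k_j\pi\in(-\pi,\pi/2]$, the last assertion follows.

For a UPO, the sequence $\lambda_j$ is periodic, and $\phi$ increases by $\sigma\pi$ in one period. So $k_j$ increases by $\sigma$, and $\sigma=n_R\le n_\mu+n_\nu$. By Lemma~2(iii), $\lfloor\phi/\pi\rfloor$ increases by at least one between successive crossings of the same axis. This gives the lower bound.
\end{proof}

The letters are unchanged by the rotations and reflections of the square. If the orbit period is $m$ times the period of the symmetry-reduced word, $w$ is therefore $-m/2$ times the number of letters $R$ in that word. This is the rule of~[9].

Often the letter can be read from the passage alone. Call a passage a \emph{bounce} if $F(0)>\pi$, and \emph{direct} if $F(\pi/2)\le\pi/2$. Lemma~2 gives the following facts.

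(i) A bounce maps $[0,\pi/2]$ into $(\pi,3\pi/2)$, so all entries of its matrix are negative. A direct passage maps $[0,\pi/2]$ into itself, so its entries are nonnegative.

(ii) A nondegenerate passage that is not a bounce joins different axes and has neither end at the origin. Two successive passages cannot both be direct.

(iii) Suppose that a periodic orbit consists of bounces and direct passages. Up to sign, its monodromy matrix has positive entries, and its determinant is one. The orbit is therefore hyperbolic, with $ab>0$ on the unstable direction. Its letters $R$ are exactly its bounces.

For example, the orbit on the diagonal $\mu=\nu$ has two bounces and two degenerate passages. For every $\epsilon\ge0$ it is hyperbolic with $w=-1$, the value listed in~[9] for $\epsilon=0$. It attains the lower bound in (\ref{main}).

\section{Topological template for $\epsilon\ge1$}

From now on $\epsilon\ge1$. Call an orbit \emph{trapped} if $z$ vanishes at arbitrarily large positive and negative times. These are the non-escaping orbits. Indeed, if $z>0$ for all large $t$, then $z$ is concave and hence increasing. It is unbounded, since otherwise $\ddot z$ would stay below a negative constant.

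\subsection{Partition of the section}

For a crossing of a half-axis, let $x\ge0$ be the distance from the origin in the $q$ plane. Let $y$ be the cosine of the angle between the velocity and the outward direction. Call the crossing \emph{slow} if
\[
|y|\le c(x):=(1+\epsilon x^2/2)^{-1/2}.
\]
A passage is slow if both its ends are. The curve $y=c(x)$, $x>0$, is the \emph{upper edge}. Crossings at the origin always have $|y|<c(0)$.

For $x>0$, slowness means that $E=\frac12\dot z^2-1/|z|\le0$. By (\ref{kep}),
\[
\dot E=z\dot z\,(|z|^{-3}-r^{-3}).
\]
If $E\ge0$ and $z\dot z>0$ at some time, then $E>0$ and $|z|$ increases at all later times. This statement and its time reverse have four consequences.
\begin{enumerate}
\item[(E1)] Every crossing of a trapped orbit has $|y|<c(x)$.
\item[(E2)] On a slow passage $|z|\dot z^2\le2$, so $|z|^{3/2}$ changes at a rate of at most $3/\sqrt2$.
\item[(E3)] A passage that begins on the upper edge ends on the same half-axis and is not slow.
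\item[(E4)] A passage that begins at a slow crossing ends with $y>-c(x)$.
\end{enumerate}

Let $\rho_m$ denote the maximum of $\rho=|\mu\nu|$ on a passage.

\begin{lemma}
A slow passage is either a bounce with $\rho_m>2/3$, or direct with $\rho_m^2<1/3$. All sufficiently close passages, slow or not, are of the same kind.
\end{lemma}

\begin{proof}
We use the virial identity for $I=r^2/2$, which follows from (\ref{kep}):
\begin{equation}
\ddot I=2\epsilon+1/r-\rho^2/2 .
\label{virial}
\end{equation}

\emph{(i) A slow passage that is not a bounce has $\rho_m^2<1/3$.} We may assume that its duration $T$ is positive. It then avoids the origin, and $z$ changes sign on it. With integrals taken in physical time, put
\[
P=\int\frac1r,\quad C=\int\frac{\rho^2}{r^3},\quad G=\int\frac{\rho^2}4,\quad
D=\int\dot\rho^2,\quad Z=\int\dot z^2,\quad B=[z\dot z]_0^T .
\]
Clearly $C\le P$. Integration of (\ref{kep}) and (\ref{virial}) gives
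\begin{equation}
D=C+G,\qquad Z=B+P-C,\qquad B=2\epsilon T+P-2G .
\label{int}
\end{equation}

The curve $(z,\alpha\rho)$, traversed in time $\beta T$, has the same ends as the passage. Its action is
\[
S(\alpha,\beta)=\frac{Z+\alpha^2D}{2\beta}
+\beta\Big(\epsilon T+\int(z^2+\alpha^2\rho^2)^{-1/2}-\frac{\alpha^2G}2\Big).
\]
This is at least its Jacobi length, with equality at $\alpha=\beta=1$. By Lemma~2(ii), the Hessian of $S$ at that point is nonnegative. Its entries are
\[
S_{\alpha\alpha}=3\int\frac{\rho^4}{r^5}\le3C,\qquad
S_{\alpha\beta}=-2D,\qquad S_{\beta\beta}=Z+D .
\]
Hence $4D^2\le3C(Z+D)$, that is,
\[
3CZ\ge(C+G)(C+4G)\ge9CG .
\]
Thus $Z\ge3G$. Inserting this in (\ref{int}) yields
\begin{equation}
B\ge\tfrac65\epsilon T+\tfrac15P+\tfrac25C\ge\tfrac65T+\tfrac35C .
\label{low}
\end{equation}

By (E2), at a time $t$ from the zero of $z$ we have $|z\dot z|\le\sqrt{2|z|}\le(6t)^{1/3}$. Adding the contributions of the two ends gives the first of the following bounds. The second is Wirtinger's inequality for $\rho$.
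\begin{equation}
B\le2(3T)^{1/3},\qquad C+G\ge4\pi^2G/T^2 .
\label{up}
\end{equation}

From (\ref{low}) and (\ref{up}) we obtain $T^2\le125/9$, and hence $C\ge\frac95G$. Then (\ref{int}) gives $B\ge2T-\frac19C$. Eliminating $C$ by means of (\ref{low}) gives $B\ge\frac{15}8T$.

A second use of (\ref{up}) now gives $T^2\le3(16/15)^3<3.7$, and hence $C\ge9G$. Therefore $B-2T\ge\frac79C\ge\frac7{10}D$. Since $2\rho_m\le\int|\dot\rho|\le\sqrt{TD}$, we conclude that
\[
4\rho_m^2\le\tfrac{20}7\big(3^{1/3}T^{4/3}-T^2\big)\le\tfrac{20}7\cdot\tfrac49<\tfrac43 .
\]
Here the bracket attains its maximum at $T^2=8/9$.

\emph{(ii) A slow passage with $\rho_m\le2/3$ is direct.} Again we may assume that it is nondegenerate. Let $r_0$ and $r_1$ be the minimum and the maximum of $r$ on it. If $r_0\ge2/3$, then at the initial crossing
\[
2\le2\epsilon-2E=\dot\rho^2=\int_0^{\rho_m}2\rho\Big(\frac1{r^3}+\frac14\Big)d\rho
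\le\frac49\Big(\frac{27}8+\frac14\Big)<2 .
\]
This is impossible, so $r_0<2/3$.

By (\ref{virial}), $\ddot I\ge\frac{16}9+1/r>0$. Thus $r_1$ is attained at an end of the passage, where $\dot I^2=z^2\dot z^2\le2r_1$. Integrating $d(\dot I^2)=2\ddot I\,r\,dr$ from $r_0$ to that end gives
\[
2r_1\ge\tfrac{16}9(r_1^2-r_0^2)+2(r_1-r_0).
\]
Hence $r_1^2\le r_0^2+\frac98r_0<\frac65$ and $r_1^3<\frac43$.

On the passage $\Phi>0$. The Jacobi metric $\Phi(dz^2+d\rho^2)$ has negative curvature where $\Phi\Delta\Phi>|\nabla\Phi|^2$, with Euclidean derivatives in $(z,\rho)$. For $r^2\le6/5$ and $\rho\le2/3$,
\begin{align*}
r^3\big(\Phi\Delta\Phi-|\nabla\Phi|^2\big)
&=\epsilon\Big(1-\frac{r^3}4\Big)-\frac{r^2}4-\frac{5\rho^2}8-\frac{\rho^2r^3}{32}\\
&\ge\frac23-\frac3{10}-\frac5{18}-\frac1{54}>0 .
\end{align*}
By Lemma~2(iv), the passage is direct.

Parts (i) and (ii) give the dichotomy. Passages close to a slow direct passage stay in the region just described, so they are direct. The condition $F(0)>\pi$ for a bounce is open.
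\end{proof}

On trapped orbits the partition is thus explicit: a passage is a bounce exactly when $|\mu\nu|$ exceeds $2/3$ on it.

\subsection{Belts of the template}

A \emph{fan} is a piecewise $C^1$ family of slow crossings on the boundary of a quadrant $Q$, parametrized by a compact interval. Its variation $(a,b)$ must be nonzero, with $a,b\ge0$ throughout or $a,b\le0$ throughout. In an \emph{entry fan} all the orbits enter $Q$, and in an \emph{exit fan} they all leave $Q$. On each half-axis, $x$ and $y$ vary monotonically and in the same sense along a fan.

An exit fan is \emph{full} if its two ends lie on the upper edges of the two half-axes of $Q$. Full fans play the part of the belts in~[9].

\begin{lemma}
(i) In an entry fan, the members whose passage is a slow bounce form a closed interval, possibly empty, and their exits form an exit fan. Suppose that the passages of the two extreme members end on different half-axes, and that neither is a slow bounce. Then this exit fan is nonempty and full.

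(ii) Let an exit fan of $Q$ lie on one half-axis, with $x$ and $y$ nondecreasing. The members whose next passage is slow and direct form a closed initial interval, possibly empty. Their next crossings form an entry fan of the quadrant opposite to $Q$. If the interval is nonempty and is not the whole fan, its last passage ends on the upper edge.
\end{lemma}

\begin{proof}
Both sets are closed by the gap in Lemma~3. The images have the sign property of a fan by fact (i) of Section~5.

(i) Let $e=\pm(|\mu|-|\nu|)$ at the end of the passage. It is a continuous function on the fan. At the end of every bounce of the fan, slow or not, $a$ is nonzero and has one fixed sign. By (\ref{axis}), we can choose the sign of $e$ so that $e$ is strictly increasing near every bounce. A passage with $e=0$ ends at the origin, so it is a slow bounce. Consequently $e$ never passes from positive to negative values.

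Suppose that a slow bounce is a limit from the right of members that are not slow bounces. The nearby members are bounces, so they fail to be slow. By (E4), the limiting bounce ends on the upper edge. On the half-axis $e<0$, the quantity $y-c(x)$ at the exit decreases with the parameter, so slowness cannot be lost there. Hence $e>0$ at the limiting bounce. In the same way, $e<0$ at a slow bounce that is such a limit from the left.

A gap between two slow bounces would therefore make $e$ pass from positive to negative values. So the slow bounces form an interval. Under the additional hypothesis $e$ has a zero, and the interval is nonempty. Both its ends are interior to the fan, so their exits lie on upper edges, one with $e<0$ and one with $e>0$.

(ii) Near a slow direct passage all passages are direct. They preserve the signs of $a$ and $b$ and end on the other axis. By (\ref{axis}), the final values of $x$ and $y$ are then nondecreasing in the parameter. So the final inequality $y\le c(x)$ persists when the parameter decreases, and (E4) gives the other inequality. The set in question is thus closed and open to the left, so it is an initial interval. It can stop inside the fan only by reaching the upper edge.
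\end{proof}

\begin{lemma}
Every finite sequence of quadrants in which successive terms differ is the sequence of bounces of an arc made of slow passages.
\end{lemma}

\begin{proof}
Consider the crossings that enter the first quadrant of the sequence parallel to its diagonal, on both half-axes, up to the upper edges. They form an entry fan with $b=0$. By (E3) and Lemma~4(i), it yields a full exit fan. It remains to show that a full exit fan of $Q$ contains a subfamily whose next bounces yield a full exit fan of any prescribed $Q'\ne Q$.

Let $Q'$ be adjacent to $Q$. Take the part of the fan on the common half-axis, and remove a small neighbourhood of the origin. This is an entry fan of $Q'$. The member through the origin heads into the quadrant opposite to $Q$. Hence the innermost remaining member makes a short direct passage to the other half-axis of $Q'$. The outermost member obeys (E3). So Lemma~4(i) applies.

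Let $Q'$ be opposite to $Q$. Apply Lemma~4(ii) to both halves of the fan. Each interval contains the member through the origin, and by (E3) it is not the whole half. The two images join at the origin into an entry fan of $Q'$ whose ends lie on the two upper edges. By (E3), Lemma~4(i) applies again.
\end{proof}

Each belt thus contains three pieces, which are stretched over the other three belts with one clockwise half turn each. The next theorem shows that this template describes the trapped orbits exactly.

\subsection{Orbits on the template}

Call a sequence of quadrants $(Q_j)_{j\in\mathbb Z}$ \emph{admissible} if $Q_{j+1}\ne Q_j$ for all $j$, and neither tail alternates between two adjacent quadrants.

\begin{theorem}
Let $\epsilon\ge1$. To a trapped orbit with a marked bounce, assign the quadrants of its successive excursions into $|\mu\nu|>2/3$. This is a bijection onto the admissible sequences.

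Every periodic orbit is hyperbolic. If its sequence has least period $\ell$, then
\[
\sigma=\ell,\qquad w=-\ell/2 .
\]
The numbers $\Pi_\ell$ of primitive periodic orbits with $w=-\ell/2$ are determined by
\begin{equation}
\sum_{d\,|\,\ell}d\,\Pi_d=3^\ell-4-(-1)^\ell .
\label{count}
\end{equation}
\end{theorem}

\begin{proof}
\emph{(i) Coding.} By (E1) and Lemma~3, a trapped orbit consists of bounces and direct passages. Since $\rho$ is concave on a passage, the excursions correspond to the bounces. By fact (ii) of Section~5, successive bounces either follow each other immediately, in adjacent quadrants, or are separated by one direct passage, in opposite quadrants.

Call an index $j$ \emph{central} unless $Q_{j-1}=Q_{j+1}$ and this quadrant is adjacent to $Q_j$. Admissibility means that there are infinitely many central indices in both directions. If $j$ is central, $z$ vanishes on bounce $j$ or on a direct passage next to it. Otherwise bounce $j$ has both ends on one open half-axis, and $z$ does not vanish on it. So an orbit made of slow passages is trapped exactly when its sequence is admissible.

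Passages last less than $2\pi$. By (E2), there is thus a constant $z_*$ such that $|z|\le z_*$ on every central bounce. Let $\mathcal K$ be the set of slow bounces that end with $|z|\le z_*$. They stay in a bounded region, by (E2) and conservation of energy. Each reaches $\rho>2/3$, so they do not accumulate on an orbit contained in an axis. Hence $\mathcal K$ is compact.

\emph{(ii) Existence.} Given an admissible sequence, use Lemma~5 to realize $Q_{-m},\dots,Q_m$ for every $m$. The bounces with one fixed central index lie in $\mathcal K$, so a subsequence converges. Every passage of the limiting orbit is a limit of slow passages and is therefore slow. By the gap in Lemma~3, bounces and direct passages keep their kind in the limit. The limiting orbit has the given sequence, and it is trapped by (i).

\emph{(iii) Uniqueness.} Suppose that two distinct marked orbits have the same sequence. We first join them by a fan.

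If some $Q_j$ and $Q_{j+1}$ are adjacent, the orbits cross the common half-axis at distinct points $(x_1,y_1)$ and $(x_2,y_2)$, with $0<x_1\le x_2$. Time reversal changes the sign of $y$, so after reversing both orbits if necessary we have $y_1\le y_2$. The broken line through $(x_1,y_2)$ joins the two points. It consists of slow crossings because $c$ is decreasing, so it is a fan.

Otherwise the sequence alternates between opposite quadrants, and we may take one of the orbits to be the diagonal orbit. Compare the exits from the marked bounce, so that $x_1=0$. If $x_2=0$, join them by varying the direction at the origin. If $x_2>0$, use the construction above, beginning with a short segment along $y=y_1$. This gives an exit fan, or an entry fan if time was reversed.

Next we show that the whole fan follows the common sequence. If both ends of an entry fan make slow bounces, all members do so by Lemma~4(i). If the next quadrant is adjacent, both exits lie on the common half-axis, and by monotonicity so does the whole exit fan. If the next quadrant is opposite, apply Lemma~4(ii) on each half-axis that the exit fan meets. The outermost member there is one of the two orbits, so all members make slow direct passages. In both cases we obtain an entry fan of the next quadrant that joins the two orbits.

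For each of these fans, with parameter $\chi$, put
\[
\Lambda=\int\sqrt{ab}\;d\chi .
\]
A matrix $(m_{ik})$ with determinant one and entries of one sign multiplies $ab\ge0$ by at least $1+2m_{12}m_{21}$. So $\Lambda$ never decreases, and it is positive after the first bounce.

At a central index the whole fan makes bounces in $\mathcal K$, because its exits lie between those of the two orbits. On $\mathcal K$ the product $m_{12}m_{21}$ has a positive minimum. There are infinitely many central indices, so $\Lambda\to\infty$.

On the other hand, position and direction are monotone along an exit fan. At central indices their ranges are bounded independently of the index. By (\ref{axis}), $\int|a|\,d\chi$ and $\int|b|\,d\chi$ are bounded there. The Cauchy--Schwarz inequality then bounds $\Lambda$, a contradiction.

\emph{(iv) Periodic orbits.} Periodic orbits are trapped. By uniqueness, they correspond to the periodic admissible sequences, and a sequence of least period $\ell$ gives an orbit with $\ell$ bounces per period. Fact (iii) of Section~5 and Theorem~1 give hyperbolicity and $\sigma=\ell$.

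There are $3^\ell+3(-1)^\ell$ sequences of period $\ell$ with $Q_{j+1}\ne Q_j$. Eight of them are inadmissible when $\ell$ is even, and none when $\ell$ is odd. This gives (\ref{count}).
\end{proof}

The orbit that visits the four quadrants in cyclic order has four bounces and four crossings. It attains the upper bound in (\ref{main}).

\section{Conclusion and discussion}

For every $\epsilon\ge0$, the rotation number of a UPO of the DKP is $-\frac12$ times its number of order-reversing letters, and that number is its Maslov index. The reason is that the level curves of $U$ are dispersing in the Kepler metric, so that a passage adds at most one half turn to the count. For $\epsilon\ge1$ the letters are fixed by the threshold $|\mu\nu|=2/3$, there are no stable periodic orbits, and the template carries exactly one orbit for each admissible sequence. The excluded tails are those of the cycle at infinity identified in~[6].

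Three questions remain open. First, Hansen's conjecture is not settled here for $0.328782\ldots<\epsilon<1$. The assumption $\epsilon\ge1$ is needed only for the estimates in Lemma~3, so a separation of slow bounces from slow direct passages at lower positive energies would extend Theorem~2. Second, for $0\le\epsilon<1$ our letters are defined by the action of the map on the ordering. We have not constructed the partition through tangencies found numerically in~[8], nor determined which words are pruned. Third, for $\epsilon<0$ the metric $g$ has positive curvature, and the proof of Lemma~2(i) does not apply.

\section*{References}

\noindent[1] B.-L. Hao and W.-M. Zheng, Applied Symbolic Dynamics and Chaos, World Scientific, Singapore, 1998.

\noindent[2] S. C. Creagh, J. M. Robbins and R. G. Littlejohn, Phys. Rev. A {\bf 42} (1990) 1907.

\noindent[3] B. Eckhardt and D. Wintgen, J. Phys. A {\bf 24} (1991) 4335.

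\noindent[4] H. Friedrich and D. Wintgen, Phys. Rep. {\bf 183} (1989) 37.

\noindent[5] B. Eckhardt and D. Wintgen, J. Phys. B {\bf 23} (1990) 355.

\noindent[6] K. T. Hansen, Phys. Rev. E {\bf 51} (1995) 1838, arXiv:chao-dyn/9502006.

\noindent[7] G. Tanner, K. T. Hansen and J. Main, Nonlinearity {\bf 9} (1996) 1641, arXiv:chao-dyn/9601009.

\noindent[8] Z.-B. Wu and W.-M. Zheng, Physica Scripta {\bf 59} (1999) 266, arXiv:chao-dyn/9907016.

\noindent[9] Z.-B. Wu, Rotation numbers of invariant manifolds around unstable periodic orbits for the diamagnetic Kepler problem, arXiv:0803.2401 (2008).

\noindent[10] Ya. G. Sinai, Russian Math. Surveys {\bf 25} (1970) 137.

\noindent[11] M. Wojtkowski, Ergodic Theory Dynam. Systems {\bf 5} (1985) 145.

\noindent[12] J. Moser, Stable and Random Motions in Dynamical Systems, Princeton University Press, Princeton, 1973.

\noindent[13] M. Klein and A. Knauf, Classical Planar Scattering by Coulombic Potentials, Springer, Berlin, 1992.

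\noindent[14] V. I. Arnold, Funct. Anal. Appl. {\bf 1} (1967) 1.

\end{document}
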